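\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\AP}{{\rm AP}}
\newcommand{\WAP}{{\rm WAP}}
\newcommand{\CAP}{{\rm CAP}}
\newcommand{\VN}{{\rm VN}}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Products of almost periodic functionals]{Products of almost periodic functionals\\ and the dual Bohr approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space $\AP(\widehat G)$ of almost periodic functionals on the Fourier algebra of a locally compact group $G$, and show that it need not be a $C^*$-algebra. For connected $G$, we prove that $\AP(\widehat G)$ is a $C^*$-algebra if and only if it is the closed span $C^*_\delta(G)$ of the translations, and that this happens exactly when $G$ is solvable. If $G$ is a compact connected semisimple Lie group, then almost every unitary in $\VN(G)$ is almost periodic, and every element of $\VN(G)$ is a product of two almost periodic elements. We also prove that the completely almost periodic elements of an arbitrary Hopf-von Neumann algebra form a $C^*$-algebra, and that for a compact connected group this algebra can be strictly larger than $C^*_\delta(G)$.
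\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a locally compact group, with Fourier algebra $A(G)$ and group von Neumann algebra $\VN(G)=A(G)^*$. An operator $x\in\VN(G)$ is almost periodic if $u\mapsto u\cdot x$ is a compact map from $A(G)$ to $\VN(G)$. These operators form a closed self-adjoint subspace $\AP(\widehat G)$, which goes back to Dunkl and Ramirez \cite{DR}; see also \cite{Gra,Lau}. It contains the $C^*$-algebra $C^*_\delta(G)$ generated by the left translations. For abelian $G$, it is the algebra of almost periodic functions on the dual group, and Bohr's approximation theorem says that $\AP(\widehat G)=C^*_\delta(G)$. Two problems arise for general $G$. The first is whether $\AP(\widehat G)$ is always a $C^*$-algebra. The second is to determine when $\AP(\widehat G)=C^*_\delta(G)$, an equality which Chou \cite{Chou} calls the dual Bohr approximation property.

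Chou proved this property for extensions of abelian groups by discrete amenable groups, and Hu \cite{Hu} proved it for all amenable groups with an open abelian subgroup. Chou and Rindler \cite{Chou,Rin} found compact groups for which it fails, because the projection onto the constant functions lies in $\AP(\widehat G)$ but not in $C^*_\delta(G)$. That cannot happen for a compact Lie group \cite{Chou}, and these examples do not decide the first problem. Runde \cite{RunF} records that problem as open, and asks more generally whether $\AP(M_*)$ is a $C^*$-algebra for every Hopf-von Neumann algebra $(M,\Gamma)$. The answer is positive for commutative $M$ \cite{DawM} and for subhomogeneous $M$ \cite{RunF}.

Our starting point is the work of Faal, Khosravi and Ebrahimi Vishki \cite{FKV} on weak almost periodicity, which continues that of Daws \cite{DawS}. A slice of $\Gamma(xy)$ is a row of slices of $\Gamma(x)$ multiplied by a column of slices of $\Gamma(y)$. It is shown in \cite{FKV} that weak compactness at the level of rows and columns is preserved by products. An example built from the flip operator shows that control of the individual slices gives no such control of the columns. We find this same discrepancy, for the norm topology, inside group von Neumann algebras. We construct operators whose slices are small up to a finite rank map, but whose columns of slices remain large.

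For a compact group $K$ with subexponential representation growth, such as ${\rm SU}(2)$, a random unitary is an operator of this kind. We prove that Haar almost every unitary $U\in\VN(K)$ satisfies $C^*(U)\subseteq\AP(\widehat K)$, and that
\[
\VN(K)=\{xy:x,y\in\AP(\widehat K)\}.
\]
When $K$ is infinite, it follows that $\AP(\widehat K)$ is not an algebra and does not even have a greatest $C^*$-subalgebra. This answers the first problem. For free groups, we obtain an explicit $x$ which is almost periodic while $x^*x$ is not.

In the other direction, we extend the theorems of Chou and Hu to all amenable groups with an open solvable subgroup. Together, these results settle both problems for connected groups:
\[
\AP(\widehat G)\text{ is a $C^*$-algebra}
\iff \AP(\widehat G)=C^*_\delta(G)
\iff G\text{ is solvable}.
\]
The same holds for closed linear groups over local fields of characteristic zero, with ``virtually solvable'' in place of ``solvable''.

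The last part of the paper deals with the space $\CAP(M_*)$ of completely almost periodic elements, for which compactness is imposed on all matrices of slices. Runde \cite{RunC} proved that it is a $C^*$-algebra when $M$ is injective, and asked about the general case \cite[Section 3]{RunF}. We show that it is always a $C^*$-algebra. Daws \cite{DawB} showed that a slightly stronger condition characterizes $C^*_\delta(G)$ for [SIN] groups. We prove that complete almost periodicity itself does not, even for compact connected groups. The example comes from an exact criterion: the projection onto the constants is completely almost periodic if and only if the number of irreducible representations of dimension at most $n$ is $\exp(O(n^2))$.

Section 2 fixes the notation and states the results that we quote. Sections 3 and 4 treat compact groups and free groups. Section 5 contains the theorem on solvable groups and the characterization above. Complete almost periodicity is studied in Section 6.

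\section{Preliminaries}

\subsection{Almost periodic functionals}

We write $\otimes$ for the minimal tensor product of $C^*$-algebras and $\overline\otimes$ for the von Neumann algebra tensor product. Our reference for operator spaces is \cite{ER}. A Hopf-von Neumann algebra $(M,\Gamma)$ consists of a von Neumann algebra $M\subseteq B(H)$ and a co-associative normal unital $*$-homomorphism $\Gamma:M\to M\overline\otimes M$. Each $x\in M$ has translation operators $L_x,R_x:M_*\to M$, given by
\[
L_x(\omega)=(\omega\otimes\id)\Gamma(x),\qquad
R_x(\omega)=(\id\otimes\omega)\Gamma(x).
\]
The spaces $\AP(M_*)$ and $\WAP(M_*)$ consist of those $x$ for which $L_x$ is compact and weakly compact, respectively. Both are norm closed, self-adjoint and unital.

Put $\omega_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$. If $(e_i)$ is an orthonormal basis of $H$, then
\begin{equation}\label{column}
L_{x^*x}(\omega_{\xi,\xi})
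=\sum_iL_x(\omega_{\xi,e_i})^*L_x(\omega_{\xi,e_i}),
\end{equation}
with weak$^*$ convergence. This is the factorization through columns mentioned in the introduction.

\subsection{Fourier algebras}

Let $\lambda$ be the left regular representation of a locally compact group $G$. Then $\VN(G)=\lambda(G)''$ has the co-multiplication $\Gamma(\lambda(s))=\lambda(s)\otimes\lambda(s)$, and its predual is $A(G)$. The Fourier-Stieltjes algebra $B(G)$ acts on $\VN(G)$ by $\langle u\cdot x,v\rangle=\langle x,uv\rangle$, and $L_x(u)=R_x(u)=u\cdot x$ for $u\in A(G)$. We write $\AP(\widehat G)$ and $\WAP(\widehat G)$ for the spaces defined above, and $C^*_\delta(G)$ for the norm closed span of $\lambda(G)$. Since $L_{\lambda(s)}$ has rank one, $C^*_\delta(G)\subseteq\AP(\widehat G)$.

We use the following facts; see also \cite{KL}.
\begin{enumerate}[(F1)]
\item The support of $x\in\VN(G)$ is the set of $s\in G$ such that $u(s)=0$ whenever $u\in A(G)$ and $u\cdot x=0$. It is non-empty if $x\neq0$. Moreover, $\supp(\lambda(s)x)=s\supp x$ and $\supp(u\cdot x)\subseteq\supp u$ \cite{Eym}.
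\item For a closed subgroup $H$, the restriction map $r:A(G)\to A(H)$ is onto, and $r^*$ is a $*$-isomorphism of $\VN(H)$ onto $\lambda(H)''$. This algebra consists exactly of the operators supported in $H$ \cite{Herz,TT}. We identify it with $\VN(H)$.
\item If $G$ is amenable, then $A(G)$ has an approximate identity of compactly supported functions of norm at most one \cite{Lep}.
\item If $G$ is amenable and infinite, then $A(G)$ is not Arens regular, that is, $\WAP(\widehat G)\neq\VN(G)$ \cite{LW}.
\end{enumerate}

\begin{lemma}\label{permanence}
Let $G$ be a locally compact group.
\begin{enumerate}[(i)]
\item The space $\AP(\widehat G)$ is a $B(G)$-submodule of $\VN(G)$.
\item For $s,t\in G$, the map $x\mapsto\lambda(s)x\lambda(t)$ preserves $\|L_x\|$ and maps $\AP(\widehat G)$ onto itself.
\item If $H$ is a closed subgroup, then $\AP(\widehat G)\cap\VN(H)=\AP(\widehat H)$. In particular, if $\AP(\widehat G)$ is an algebra, then so is $\AP(\widehat H)$.
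\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi\in B(G)$ we have $L_{\phi\cdot x}(u)=L_x(\phi u)$, which gives (i). The formula $(Tu)(g)=u(sgt)$ defines an isometric automorphism of $A(G)$, and $L_{\lambda(s)x\lambda(t)}=T^*L_xT$. This gives (ii). Finally, $L_{r^*x}=r^*L_xr$ for $x\in\VN(H)$. Since $r$ is onto and $r^*$ is isometric, this operator is compact exactly when $L_x$ is.
\end{proof}

\subsection{Compact groups and Haar unitaries}

Let $K$ be a compact group. We choose one representation $(\pi,H_\pi)$ from each class of irreducible unitary representations, and put $d_\pi=\dim H_\pi$. Then $\VN(K)=\prod_\pi B(H_\pi)$, and $A(K)$ is the $\ell^1$-sum of the corresponding trace classes. A trigonometric polynomial is a finite sum $w=\sum_\pi\Tr(a_\pi\pi(\cdot))$. For such a function,
\begin{equation}\label{plancherel}
\langle x,w\rangle=\sum_\pi\Tr(a_\pi x_\pi),\qquad
\|w\|_2^2=\sum_\pi\frac{\|a_\pi\|_{\rm HS}^2}{d_\pi},
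\end{equation}
where $\|\cdot\|_2$ refers to the Haar probability measure. We write $\pi_{\xi,\eta}(s)=\langle\pi(s)\xi,\eta\rangle$. If $\xi$ and $\eta$ are unit vectors, then $\|\pi_{\xi,\eta}\|_\infty\leq1$ and $\|\pi_{\xi,\eta}\|_2^2=1/d_\pi$.

Let $r_n(K)$ be the number of $\pi$ with $d_\pi\leq n$. We say that $K$ has \emph{subexponential representation growth} if every $r_n(K)$ is finite and $\log r_n(K)=o(n)$. A compact connected semisimple Lie group of rank $l$ satisfies
\begin{equation}\label{rank}
r_n(K)\leq n^l,
\end{equation}
because each coordinate of a highest weight, in the basis of fundamental weights, is less than the dimension of the representation. For a compact $p$-adic Lie group with semisimple Lie algebra, $r_n(K)$ is also polynomially bounded \cite{LM}.

The unitary group of $\VN(K)$ is the compact group $\prod_\pi{\rm U}(d_\pi)$. By a Haar unitary in $\VN(K)$ we mean a random element $U=(U_\pi)$ of this group, distributed according to its Haar measure.

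We need concentration of measure in the following form. Let $V_1,\dots,V_q$ be independent Haar unitaries of sizes $d_1,\dots,d_q$. Let $F_i:{\rm U}(d_i)\to\mathbb C$ have mean zero and be $\ell_i$-Lipschitz for the Hilbert-Schmidt norm. Then, with an absolute constant $c_0>0$,
\begin{equation}\label{concentration}
\mathbb P\Bigl(\Bigl|\sum_iF_i(V_i)\Bigr|>s\Bigr)
\leq4\exp\Bigl(-\frac{c_0s^2}{\sum_i\ell_i^2/d_i}\Bigr)\qquad(s>0).
\end{equation}
Indeed, ${\rm U}(d)$ satisfies a logarithmic Sobolev inequality with constant $6/d$ \cite{MM}. Herbst's argument then gives $\mathbb Ee^F\leq e^{C\ell^2/d}$ for every real $\ell$-Lipschitz $F$ of mean zero, with $C$ absolute. Independence and Markov's inequality, applied to real and imaginary parts, give \eqref{concentration}.

We also use the volume bound: a subset of the unit ball of a real normed space of dimension $N$, whose points have mutual distances at least $\kappa$, has at most $(1+2/\kappa)^N$ elements.

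\section{Almost periodic unitaries over compact groups}

Throughout this section $K$ is a compact group. For irreducible representations $\sigma,\tau$, put
$\mathcal H=H_\sigma\oplus H_\sigma\oplus H_\tau\oplus H_\tau$, and let $\mathcal S\subseteq\mathcal H$ be the product of the four unit spheres. For $\zeta=(\zeta_1,\zeta_2,\zeta_3,\zeta_4)\in\mathcal H$ and $x\in\VN(K)$, define
\[
w(\zeta)=\sigma_{\zeta_1,\zeta_2}\,\tau_{\zeta_3,\zeta_4},
\qquad
N_{\sigma,\tau}(x)=\sup_{\zeta\in\mathcal S}|\langle x,w(\zeta)\rangle|.
\]
Each $w(\zeta)$ is a trigonometric polynomial, $N_{\sigma,\tau}=N_{\tau,\sigma}$, and
\begin{equation}\label{product vectors}
\langle x,w(\zeta)\rangle
=\langle\Gamma(x)_{\sigma,\tau}(\zeta_1\otimes\zeta_3),\zeta_2\otimes\zeta_4\rangle.
\end{equation}
Thus $N_{\sigma,\tau}(x)$ measures the individual slices of the $(\sigma,\tau)$-component of $\Gamma(x)$.

\begin{lemma}\label{criterion}
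Suppose that $r_n(K)<\infty$ for every $n$, and let $x\in\VN(K)$. If
\begin{equation}\label{tail}
\lim_{m\to\infty}\ \sup\{N_{\sigma,\tau}(x):d_\sigma,d_\tau>m\}=0,
\end{equation}
then $x\in\AP(\widehat K)$.
\end{lemma}

\begin{proof}
Let $Q_m$ be the projection of $A(K)$ onto the sum of the summands with $d_\pi>m$. Since $1-Q_m$ has finite rank, so does $L_x-Q_m^*L_xQ_m$. The unit ball of the range of $Q_m$ is the closed convex hull of the functions $\pi_{\xi,\eta}$ with $d_\pi>m$ and $\|\xi\|=\|\eta\|=1$. Hence $\|Q_m^*L_xQ_m\|$ is the supremum in \eqref{tail}, and $L_x$ is a norm limit of finite rank operators.
\end{proof}

Suppose that $d_\sigma\leq d_\tau=n$. For a Haar unitary $U$ and a fixed $\zeta\in\mathcal S$, inequality \eqref{concentration} bounds $\langle U,w(\zeta)\rangle$ at the scale $n^{-1/2}$. A net of $\mathcal S$ has exponentially many points in $n$, so a direct union bound gives only $N_{\sigma,\tau}(U)=O(1)$. The next lemma shows that the image $w(\mathcal S)$ has much smaller nets. Its proof uses the Gaussian shift argument for the dual Sudakov inequality \cite[Section 3.3]{LT}, which was extended to multilinear maps by Lata\l a \cite{Lat}.

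\begin{lemma}\label{net}
Let $m=d_\sigma\leq d_\tau=n$ and $0<\delta\leq1$. There is a set $\mathcal F\subseteq\mathcal S$, with $|\mathcal F|\leq4e^{8\delta n}$, such that for each $\zeta\in\mathcal S$ some $\zeta'\in\mathcal F$ satisfies
\[
\|w(\zeta)-w(\zeta')\|_2\leq\frac{12}{\delta^2\sqrt{mn}}.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a standard complex Gaussian vector in $\mathcal H$, with density proportional to $e^{-\|y\|^2}$. Put
\[
t=\frac1{\sqrt{\delta n}},\qquad
\beta=\frac3{\delta^2n},\qquad
R=\frac6{\delta^2\sqrt{mn}}.
\]
Fix $\zeta\in\mathcal S$. Write $u=\sigma_{\zeta_1,\zeta_2}$ and $v=\tau_{\zeta_3,\zeta_4}$, and let $\tilde u,\tilde v$ be the corresponding functions for $\zeta+t\gamma$. For $s\in K$, the random variables $\tilde u(s)$ and $\tilde v(s)$ are independent, with means $u(s)$ and $v(s)$. Expanding each of them into four orthogonal terms gives
\[
\begin{aligned}
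\mathbb E|\tilde u(s)|^2&=|u(s)|^2+2t^2+t^4m\leq|u(s)|^2+\beta,\\
\mathbb E|\tilde v(s)|^2&=|v(s)|^2+2t^2+t^4n\leq|v(s)|^2+\beta.
\end{aligned}
\]
The variance of $\tilde u(s)\tilde v(s)$ is therefore at most $\beta(|u(s)|^2+|v(s)|^2+\beta)$. Integrating over $K$, we obtain
\[
\mathbb E\|w(\zeta+t\gamma)-w(\zeta)\|_2^2
\leq\beta\Bigl(\frac1m+\frac1n+\beta\Bigr)
\leq\frac{15}{\delta^4mn}\leq\frac{R^2}2.
\]
Let $D_\zeta=\{y\in\mathcal H:\|w(y)-w(\zeta)\|_2\leq R\}$. By Markov's inequality, $\mathbb P(\zeta+t\gamma\in D_\zeta)\geq1/2$.

The law of $\zeta+t\gamma$ has density
$h(y)=\exp\bigl((2\operatorname{Re}\langle y,\zeta\rangle-\|\zeta\|^2)/t^2\bigr)$
with respect to the law of $t\gamma$. Since $\|\zeta\|^2=4$, we have
\[
\mathbb E\,h(t\gamma)^2=e^{2\|\zeta\|^2/t^2}=e^{8\delta n}.
\]
The Cauchy-Schwarz inequality now yields
\[
\tfrac14\leq\mathbb P(\zeta+t\gamma\in D_\zeta)^2
\leq e^{8\delta n}\,\mathbb P(t\gamma\in D_\zeta).
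\]
Suppose that $\mathcal F\subseteq\mathcal S$ and that $\|w(\zeta)-w(\zeta')\|_2>2R$ for distinct $\zeta,\zeta'\in\mathcal F$. Then the sets $D_\zeta$, $\zeta\in\mathcal F$, are disjoint, so $|\mathcal F|\leq4e^{8\delta n}$. A maximal set of this kind has the required property.
\end{proof}

\begin{proposition}\label{random}
Let $K$ have subexponential representation growth, and let $U$ be a Haar unitary in $\VN(K)$. Fix $y\in\VN(K)$ and a non-zero integer $k$. Then, almost surely, $x=yU^k$ satisfies \eqref{tail}, and hence belongs to $\AP(\widehat K)$.
\end{proposition}

\begin{proof}
We may assume that $\|y\|\leq1$. The function $V\mapsto\Tr(a_\pi y_\pi V^k)$ on ${\rm U}(d_\pi)$ is Lipschitz with constant $|k|\,\|a_\pi\|_{\rm HS}$. Its mean is zero, because Haar measure is invariant under multiplication by unimodular scalars. Put $c=c_0/k^2$. By \eqref{plancherel} and \eqref{concentration}, every non-zero trigonometric polynomial $w$ satisfies
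\begin{equation}\label{subgaussian}
\mathbb P(|\langle x,w\rangle|>s)\leq4\exp(-cs^2/\|w\|_2^2)\qquad(s>0).
\end{equation}

Fix $0<\varepsilon<1$ and put $\delta=\min\{1,c\varepsilon^2/16\}$. Let $m=d_\sigma\leq d_\tau=n$, and take $\mathcal F$ from Lemma~\ref{net}. Let $\mathcal N\subseteq\mathcal S$ be a product of $\varepsilon$-nets of the four spheres, with $|\mathcal N|\leq(3/\varepsilon)^{8n}$. For each $\zeta\in\mathcal N$, choose $\zeta'\in\mathcal F$ as in that lemma. Since $\|x\|\leq1$, formula \eqref{product vectors} gives
\[
N_{\sigma,\tau}(x)\leq4\varepsilon
+\max_{\zeta'\in\mathcal F}|\langle x,w(\zeta')\rangle|
+\max_{\zeta\in\mathcal N}|\langle x,w(\zeta)-w(\zeta')\rangle|.
\]
We have $\|w(\zeta')\|_2^2\leq1/n$. Applying \eqref{subgaussian} to each term of the two maxima, we get
\[
\mathbb P\bigl(N_{\sigma,\tau}(x)>6\varepsilon\bigr)
\leq16e^{8\delta n-c\varepsilon^2n}
+4\Bigl(\frac3\varepsilon\Bigr)^{8n}
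\exp\Bigl(-\frac{c\varepsilon^2\delta^4mn}{144}\Bigr).
\]
There is an $m_0$, depending only on $c$ and $\varepsilon$, such that the right-hand side is at most $20e^{-c\varepsilon^2n/2}$ whenever $m\geq m_0$. Consequently,
\[
\sum_{m_0\leq d_\sigma\leq d_\tau}
\mathbb P\bigl(N_{\sigma,\tau}(x)>6\varepsilon\bigr)
\leq20\sum_{n\geq1}r_n(K)^2e^{-c\varepsilon^2n/2}<\infty.
\]
By the Borel-Cantelli lemma, almost surely only finitely many of these pairs satisfy $N_{\sigma,\tau}(x)>6\varepsilon$. The limit in \eqref{tail} is then at most $6\varepsilon$. Letting $\varepsilon$ tend to zero along a sequence completes the proof.
\end{proof}

\begin{theorem}\label{compact}
Let $K$ be a compact group with subexponential representation growth.
\begin{enumerate}[(i)]
\item For Haar almost every unitary $U\in\VN(K)$, we have $C^*(U)\subseteq\AP(\widehat K)$.
\item Every element of $\VN(K)$ is a product of two elements of $\AP(\widehat K)$.
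\item Every unitary in $\VN(K)$ is a product $U_1U_2$ of unitaries such that $C^*(U_1)$ and $C^*(U_2)$ are contained in $\AP(\widehat K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{random}, almost surely all integer powers of $U$ lie in the closed subspace $\AP(\widehat K)$. This proves (i). Given $y\in\VN(K)$, both factors in $y=(yU^{-1})U$ are almost surely almost periodic, which proves (ii). If $y$ is unitary, then $yU^{-1}$ is again a Haar unitary, so (i) applies to both factors.
\end{proof}

\begin{corollary}\label{compact corollary}
Let $K$ be an infinite compact group with subexponential representation growth, for example ${\rm SU}(2)$ or ${\rm SO}(3)$. Then $\AP(\widehat K)$ has no greatest $C^*$-subalgebra. In particular, it is not an algebra, and $\AP(\widehat K)\neq C^*_\delta(K)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{compact}(iii), a greatest $C^*$-subalgebra would contain every unitary of $\VN(K)$. Since $\AP(\widehat K)\subseteq\WAP(\widehat K)$, this contradicts (F4).
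\end{proof}

\begin{remark}
Let $U$ be a unitary satisfying \eqref{tail}, let $\xi\in H_\sigma$ be a unit vector, and let $(e_i)$ be an orthonormal basis of $H_\sigma$. The entries of the column $[L_U(\sigma_{\xi,e_i})_\tau]_i$ are uniformly small when $d_\sigma$ and $d_\tau$ are large. By \eqref{column}, the column is nevertheless an isometry. Thus $U$ plays the part of the flip in \cite[Example 3.8]{FKV}.

That example is used in \cite[Remark 3.10]{FKV} to locate a gap in the argument behind \cite[Theorem 5.1]{DawS}, which asserts that $\WAP(M_*)$ has a greatest $C^*$-subalgebra. The proof of Corollary~\ref{compact corollary} shows that the assertion itself fails for $M=\VN({\rm SU}(2))$.
\end{remark}

\section{Almost periodic functionals over free groups}

In a free group, the difference between slices and columns can be made explicit. A sum $y$ of $n$ free generators has norm of order $\sqrt n$, whereas $\|L_y\|$ is bounded independently of $n$. We use the splitting of the generators into a row and a column which is familiar from \cite{HP}.

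\begin{theorem}\label{free}
There is an $x\in\AP(\widehat{\mathbb F}_2)$ such that $x^*x\notin\AP(\widehat{\mathbb F}_2)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{permanence}(iii), we may work in a subgroup $\Lambda$ of $\mathbb F_2$ which is free on generators $a,b_1,b_2,\dots$. Identify $\VN(\langle a\rangle)$ with $L^\infty(\mathbb T)$, where $\mathbb T$ has measure one. Let $P_j^{\pm}$ be the projection of $\ell^2(\Lambda)$ onto the closed span of the reduced words with first letter $b_j^{\pm1}$. Then
\[
\lambda(b_j)=P_j^+\lambda(b_j)+\lambda(b_j)P_j^-,
\qquad
P_i^{\pm}hP_j^{\pm}=\delta_{ij}\Bigl(\int_{\mathbb T}h\Bigr)P_j^{\pm}
\quad(h\in L^\infty(\mathbb T)).
\]
Let $f\in L^\infty(\mathbb T)$ with $0\leq f\leq1$, and let $c=(c_j)$ be a finite scalar sequence. Put
\[
X=\sum_jc_jfP_j^+\lambda(b_j),\qquad Y=\sum_jc_j\lambda(b_j)P_j^-f.
\]
The second identity above shows that $\|X^*X\|$ and $\|YY^*\|$ are at most $\|f\|_2^2\|c\|_2^2$. Therefore
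\begin{equation}\label{row column}
\Bigl\|\sum_jc_jf\lambda(b_j)f\Bigr\|=\|Xf+fY\|\leq2\|f\|_2\|c\|_2.
\end{equation}
Taking $f=1$ and dualizing, we get $\sum_j|u(b_j)|^2\leq4\|u\|^2$ for $u\in A(\Lambda)$. Hence $y_n=\sum_{j\leq n}\lambda(b_j)$ satisfies
\begin{equation}\label{small slices}
\|L_{y_n}\|=\sup_{\|u\|,\|v\|\leq1}\Bigl|\sum_{j\leq n}u(b_j)v(b_j)\Bigr|\leq4.
\end{equation}

Choose pairwise disjoint closed arcs $I_k\subseteq\mathbb T$ of positive length, and smooth functions $f_k:\mathbb T\to[0,1]$ supported in $I_k$ with maximum $1$. For integers $n_k$ to be chosen, put
\[
x_k=\frac{f_ky_{n_k}f_k}{\sqrt{n_k}\,\|f_k\|_2}\in C^*_\delta(\Lambda).
\]
By \eqref{row column}, $\|x_k\|\leq2$. Since $x_k=1_{I_k}x_k1_{I_k}$, the series $x=\sum_kx_k$ converges strongly, and $x^*x=\sum_kx_k^*x_k$. Expanding $f_k$ in its absolutely convergent Fourier series, and using Lemma~\ref{permanence}(ii) and \eqref{small slices}, we obtain
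\[
\|L_{x_k}\|\leq\frac{4\|\widehat{f_k}\|_1^2}{\sqrt{n_k}\,\|f_k\|_2}.
\]
Choose $n_k$ so that this is at most $2^{-k}$. Then $L_x=\sum_kL_{x_k}$ is a norm convergent sum of compact operators, so $x\in\AP(\widehat\Lambda)$.

The map $\mathcal E(z)=1_{\langle a\rangle}\cdot z$ is the normal conditional expectation of $\VN(\Lambda)$ onto $L^\infty(\mathbb T)$. It satisfies $\mathcal E(\lambda(b_i)^*f_k^2\lambda(b_j))=\delta_{ij}\|f_k\|_2^2\,1$, and hence
\[
\mathcal E(x^*x)=\sum_kf_k^2.
\]
If $x^*x$ were almost periodic, Lemma~\ref{permanence} would place this function in $\AP(\widehat{\mathbb Z})=\AP(L^1(\mathbb T))=C(\mathbb T)$. A continuous representative would agree with $f_k^2$ on $I_k$, and so would have oscillation one on arbitrarily short arcs. This is impossible.
\end{proof}

\section{The dual Bohr approximation property}

We first show that almost periodic elements decompose along the cosets of a normal subgroup with abelian quotient.

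\begin{proposition}\label{abelian quotient}
Let $G$ be an amenable locally compact group, and let $N$ be a closed normal subgroup such that $G/N$ is abelian. Then
\[
\AP(\widehat G)=\overline{\operatorname{span}}\,
\{\lambda(s)y:s\in G,\ y\in\AP(\widehat N)\}.
\]
\end{proposition}

\begin{proof}
The inclusion $\supseteq$ follows from Lemma~\ref{permanence}. Let $X\subseteq B(G)$ be the group of continuous characters of $G$ which are trivial on $N$. It acts on $\AP(\widehat G)$ by linear isometries.

Let $x\in\AP(\widehat G)$, and let $C$ be the norm closure of the image under $L_x$ of the unit ball of $A(G)$. This set is norm compact, and hence weak$^*$ closed. If $(e_\alpha)$ is an approximate identity as in (F3) and $\chi\in X$, then $(\chi e_\alpha)\cdot x$ belongs to $C$ and converges weak$^*$ to $\chi\cdot x$. Thus $X\cdot x\subseteq C$.

All orbits of $X$ are therefore relatively compact. The closure of $X$ in the strong operator topology is a compact abelian group acting continuously on $\AP(\widehat G)$. By the Peter-Weyl theorem, the joint eigenvectors of $X$ span a dense subspace of $\AP(\widehat G)$.

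Let $z\neq0$ be such a vector, say $\chi\cdot z=c(\chi)z$. Then $\bigl(u(\chi-c(\chi))\bigr)\cdot z=0$ for all $u\in A(G)$. By (F1), $\chi(s)=c(\chi)$ for all $s\in\supp z$ and $\chi\in X$. Since $X$ separates the cosets of $N$, the support of $z$ lies in a single coset $sN$. By (F2) and Lemma~\ref{permanence},
\[
\lambda(s)^{-1}z\in\VN(N)\cap\AP(\widehat G)=\AP(\widehat N).\qedhere
\]
\end{proof}

\begin{theorem}\label{solvable}
Let $G$ be an amenable locally compact group with an open solvable subgroup. Then $\AP(\widehat G)=C^*_\delta(G)$.
\end{theorem}

\begin{proof}
Suppose first that $G$ is solvable. The statement is clear for the trivial group. Otherwise, the closure $N$ of $[G,G]$ has smaller derived length than $G$. Solvable groups are amenable, so the statement follows by induction from Proposition~\ref{abelian quotient}.

Now let $H$ be an open solvable subgroup of $G$. We pass from $H$ to $G$ as in \cite{Hu}. Let $x\in\AP(\widehat G)$ and take $(e_\alpha)$ as in (F3). The net $(e_\alpha\cdot x)$ converges weak$^*$ to $x$ and lies in a norm compact set, so it converges in norm. Each $e_\alpha$ is a finite sum of functions $1_{sH}e_\alpha\in A(G)$. By (F1), (F2) and Lemma~\ref{permanence},
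\[
(1_{sH}e_\alpha)\cdot x\in\lambda(s)\AP(\widehat H)
=\lambda(s)C^*_\delta(H)\subseteq C^*_\delta(G).
\]
Hence $x\in C^*_\delta(G)$.
\end{proof}

For the converse, we need a standard consequence of the structure theory of connected groups.

\begin{lemma}\label{structure}
A connected locally compact group $G$ which is not solvable has a closed subgroup isomorphic to ${\rm SU}(2)$, to ${\rm SO}(3)$, or to the discrete group $\mathbb F_2$.
\end{lemma}

\begin{proof}
A compact connected group is a quotient of the product of an abelian group and a family of simply connected compact simple Lie groups \cite[Chapter 9]{HM}. If it is non-abelian, it therefore contains ${\rm SU}(2)$ or ${\rm SO}(3)$. We may thus assume that all compact connected subgroups of $G$ are abelian.

By the Gleason-Yamabe theorem, there is a compact normal subgroup $N$ such that $G/N$ is a Lie group. The identity component $N_0$ is abelian. The totally disconnected normal subgroup $N/N_0$ of $G/N_0$ is central. Hence $N$ is solvable, and $G/N$ is not. By the Levi decomposition, the Lie algebra of $G/N$ contains $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\mathbb R)$.

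In the first case, $G/N$ has a non-abelian compact connected subgroup. The identity component of its preimage in $G$ is then compact and non-abelian, contrary to our assumption. In the second case, the adjoint action of $\mathfrak{sl}_2(\mathbb R)$ integrates to a non-trivial finite-dimensional representation of ${\rm SL}_2(\mathbb R)$, with image in ${\rm Ad}(G/N)$. Such a representation is proper and has finite kernel. Thus ${\rm Ad}(G/N)$ contains a discrete copy of $\mathbb F_2$. Any lifts of its two generators generate a discrete, and hence closed, copy of $\mathbb F_2$ in $G$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a connected locally compact group, or a closed subgroup of ${\rm GL}_n(\Bbbk)$ for a local field $\Bbbk$ of characteristic zero. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\AP(\widehat G)$ is a $C^*$-subalgebra of $\VN(G)$;
\item $\AP(\widehat G)=C^*_\delta(G)$;
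\item $G$ has a solvable subgroup of finite index.
\end{enumerate}
For connected $G$, condition {\rm(iii)} means that $G$ is solvable.
\end{theorem}

\begin{proof}
The closure of a solvable subgroup of finite index is solvable and open. This proves the last assertion. It also gives (iii)$\Rightarrow$(ii), by Theorem~\ref{solvable}. The implication (ii)$\Rightarrow$(i) is immediate.

Suppose that (iii) fails. By Lemma~\ref{permanence}(iii), Corollary~\ref{compact corollary} and Theorem~\ref{free}, condition (i) fails as soon as $G$ contains either a discrete copy of $\mathbb F_2$ or an infinite compact subgroup with subexponential representation growth. For connected $G$, Lemma~\ref{structure} provides such a subgroup.

In the linear case, restriction of scalars allows us to assume that $\Bbbk$ is $\mathbb R$ or $\mathbb Q_p$. Then $G$ is a Lie group over $\Bbbk$. By the Tits alternative \cite{Tits}, it contains a subgroup $F$ which is abstractly isomorphic to $\mathbb F_2$.

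Let $\Bbbk=\mathbb R$. If the identity component $G_0$ is not solvable, we apply Lemma~\ref{structure} to it. Otherwise $F\cap G_0$ is a solvable normal subgroup of $F$, and so it is trivial. Since $G_0$ is open, $F$ is discrete.

Let $\Bbbk=\mathbb Q_p$. If the Lie algebra of $G$ is not solvable, a Levi subalgebra is the Lie algebra of an infinite compact subgroup, which has polynomial representation growth \cite{LM}. Otherwise $G$ has a compact open solvable subgroup $H$. Then $F\cap H$ is cyclic, say with generator $c$. For every $g\in F$, the group $H\cap gHg^{-1}$ has finite index in $gHg^{-1}$, so some positive power of $gcg^{-1}$ belongs to $\langle c\rangle$. In a non-abelian free group this forces $c$ to be trivial. Again $F$ is discrete.
\end{proof}

\begin{remark}
The proof gives a necessary condition for arbitrary $G$: if $\AP(\widehat G)$ is an algebra, then $G_0$ is solvable and $G$ has no discrete subgroup isomorphic to $\mathbb F_2$. With Theorem~\ref{solvable}, this shows that for an amenable Lie group, with any number of components, conditions (i) and (ii) are both equivalent to the solvability of $G_0$. We do not obtain a classification of all totally disconnected groups.
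\end{remark}

\section{Completely almost periodic functionals}

A completely bounded map $T:E\to F$ is completely compact, in the sense of Saar, if for every $\varepsilon>0$ there is a finite-dimensional subspace $Y\subseteq F$ with $\|Q_YT\|_{cb}<\varepsilon$. Here $Q_Y:F\to F/Y$ is the quotient map. Following \cite{RunC}, we denote by $\CAP(M_*)$ the set of $x\in M$ for which both $L_x$ and $R_x$ are completely compact. We write $\CAP(\widehat G)$ when $M=\VN(G)$.

In \cite[Proposition 3.9]{FKV}, the row and column conditions are expressed by two tensor conditions, in each of which only one leg is required to lie in $M$. Complete almost periodicity has a description of the same form.

\begin{theorem}\label{cap}
Let $(M,\Gamma)$ be a Hopf-von Neumann algebra, with $M\subseteq B(H)$. Then
\[
\CAP(M_*)=\bigl\{x\in M:\Gamma(x)\in(B(H)\otimes M)\cap(M\otimes B(H))\bigr\}.
\]
In particular, $\CAP(M_*)$ is a unital $C^*$-subalgebra of $M$.
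\end{theorem}

\begin{proof}
By symmetry, it suffices to show that $L_x$ is completely compact if and only if $\Gamma(x)\in B(H)\otimes M$. Slicing in the second leg identifies $B(H)\overline\otimes M$ isometrically with $CB(M_*,B(H))$ \cite[Chapter 7]{ER}. Under this identification, $\Gamma(x)$ corresponds to $R_x$.

Let $Y\subseteq M$ be finite-dimensional, with pre-annihilator $Y_\perp\subseteq M_*$. Then $M/Y=(Y_\perp)^*$ completely isometrically. The maps $Q_YL_x$ and $R_x|_{Y_\perp}$ define the same bilinear form on $M_*\times Y_\perp$. Hence
\begin{equation}\label{transpose}
\|Q_YL_x\|_{cb}=\|R_x|_{Y_\perp}\|_{cb}.
\end{equation}
Suppose that $\|\Gamma(x)-\sum_{j=1}^qb_j\otimes y_j\|<\varepsilon$, with $b_j\in B(H)$ and $y_j\in M$. Let $Y$ be the span of the $y_j$. The map defined by the finite sum vanishes on $Y_\perp$, so \eqref{transpose} gives $\|Q_YL_x\|_{cb}<\varepsilon$.

Conversely, suppose that $\|Q_YL_x\|_{cb}<\varepsilon$. By \eqref{transpose} and the Arveson-Wittstock extension theorem, $R_x|_{Y_\perp}$ extends to a map $\Phi:M_*\to B(H)$ with $\|\Phi\|_{cb}<\varepsilon$. Since $R_x-\Phi$ vanishes on $Y_\perp$, it has the form $\omega\mapsto\sum_j\omega(y_j)b_j$, where $(y_j)$ is a basis of $Y$ and $b_j\in B(H)$. Therefore $\|\Gamma(x)-\sum_jb_j\otimes y_j\|=\|\Phi\|_{cb}<\varepsilon$.
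\end{proof}

If $M$ is injective, applying a conditional expectation of $B(H)$ onto $M$ recovers Runde's formula \cite{RunC},
\[
\CAP(M_*)=\{x\in M:\Gamma(x)\in M\otimes M\}.
\]
This applies to $M=\VN(K)$ for a compact group $K$.

Let $p_K=\int_K\lambda(s)\,ds$ be the projection onto the constant functions. The next theorem determines when it is completely almost periodic. The same rate $\exp(O(n^2))$ occurs in Pisier's work on separated families of quantum expanders \cite{Pis1,Pis2}, and our counting arguments are modelled on his.

\begin{theorem}\label{projection}
Let $K$ be a compact group. Then $p_K\in\CAP(\widehat K)$ if and only if there is a constant $a$ such that $r_n(K)\leq e^{an^2}$ for all $n\geq1$.
\end{theorem}

\begin{proof}
Realize the irreducible representations by unitary matrices. We identify the first leg of $M\overline\otimes M$ with $\prod_\sigma M_{d_\sigma}$ through $\lambda(s)\mapsto(\sigma(s))_\sigma$, and the second leg with the same algebra through $\lambda(s)\mapsto(\overline{\tau(s)})_\tau$. Let $P_n$ be the projection of $\mathbb C^n\otimes\mathbb C^n$ onto the line spanned by $\sum_ie_i\otimes e_i$. Schur's orthogonality relations give
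\[
\Gamma(p_K)_{\sigma,\tau}=\delta_{\sigma,\tau}P_{d_\sigma}.
\]

Suppose that $p_K\in\CAP(\widehat K)$. Choose $a_j,b_j\in M$, with $\|a_j\|\leq1$, such that
\begin{equation}\label{approximation}
\Bigl\|\Gamma(p_K)-\sum_{j=1}^qa_j\otimes b_j\Bigr\|<\frac14.
\end{equation}
Let $\sigma\neq\tau$ have the same dimension $n$. Comparing the components $(\sigma,\sigma)$ and $(\tau,\sigma)$, we get $\|\sum_j(a_{j,\sigma}-a_{j,\tau})\otimes b_{j,\sigma}\|\geq1/2$. Hence
\begin{equation}\label{separation}
\max_j\|a_{j,\sigma}-a_{j,\tau}\|\geq\kappa,
\qquad\text{where }\kappa=\Bigl(2\sum_j\|b_j\|\Bigr)^{-1}.
\end{equation}
By the volume bound, there are at most $(1+2/\kappa)^{2qn^2}$ irreducible representations of dimension $n$. This gives the required estimate for $r_n(K)$.

Conversely, suppose that $r_n(K)\leq e^{an^2}$ for all $n$. We first separate representations of different dimensions. Let $\rho_n$ be the irreducible representation of ${\rm SU}(2)$ on $\mathbb C^n$. There is a finite set $S\subseteq{\rm SU}(2)$ such that
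\[
\sup_{n\geq2}\Bigl\|\frac1{|S|}\sum_{g\in S}\rho_n(g)\Bigr\|<1.
\]
For ${\rm SO}(3)$, that is, for odd $n$, this is Drinfeld's theorem \cite{Dri,LPS}. On taking the full preimage in ${\rm SU}(2)$, the averages for even $n$ vanish. The element
\[
T=\Bigl(\frac1{|S|}\sum_{g\in S}
\rho_{d_\sigma}(g)\otimes\overline{\rho_{d_\tau}(g)}\Bigr)_{\sigma,\tau}
\]
is a finite sum of elementary tensors. Its powers converge in norm to the projection $P$ onto the ${\rm SU}(2)$-invariant vectors. Thus $P\in M\otimes M$, and $P_{\sigma,\tau}=\delta_{d_\sigma,d_\tau}P_{d_\sigma}$.

We next separate representations of the same dimension $n$. Take independent Haar unitaries $v_{j,\sigma}\in{\rm U}(n)$, for $1\leq j\leq q$ and $d_\sigma=n$, and put
\[
z_{\sigma,\tau}=\frac1{qn}\sum_{j=1}^q\Tr(v_{j,\sigma}v_{j,\tau}^*).
\]
For fixed $\sigma\neq\tau$, the matrices $v_{j,\sigma}v_{j,\tau}^*$ are independent Haar unitaries. Applying \eqref{concentration} with $\ell_j=1/(q\sqrt n)$ gives
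\[
\mathbb P(|z_{\sigma,\tau}|>1/2)\leq4e^{-c_0qn^2/4}.
\]
Choose $q$, independent of $n$, so that $4e^{2an^2-c_0qn^2/4}<1$ for all $n\geq1$. For every $n$ we can then fix the unitaries so that $|z_{\sigma,\tau}|\leq1/2$ whenever $\sigma\neq\tau$. Put $v_j=(v_{j,\sigma})_\sigma$ and $W=q^{-1}\sum_jv_j\otimes\overline{v_j}$. If $d_\sigma=d_\tau=n$, then
\[
(PWP)_{\sigma,\tau}=z_{\sigma,\tau}P_n,
\]
and all other components of $PWP$ vanish. Since $z_{\sigma,\sigma}=1$, we have $\|(PWP)^k-\Gamma(p_K)\|\leq2^{-k}$. Hence $\Gamma(p_K)\in M\otimes M$.
\end{proof}

\begin{example}
We show that $\CAP(\widehat K)\neq C^*_\delta(K)$ for the compact connected metrizable group
\[
K=\prod_{k\geq2}{\rm PU}(k)^{m_k},\qquad m_k=2^{k^3}.
\]
The highest weight of a non-trivial irreducible representation of ${\rm PU}(k)$ is a non-zero dominant element of the root lattice. All $k(k-1)$ roots are therefore weights, and the dimension is at least $k^2/2$. Let $t_n$ be the number of irreducible representations of $K$ which have dimension at most $n$ and are non-trivial on exactly one factor. By \eqref{rank},
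\[
t_n\leq\sum_{2\leq k\leq\sqrt{2n}}2^{k^3}n^{k-1}=\exp(O(n^{3/2})).
\]
Every irreducible representation of dimension at most $n$ is a tensor product of at most $\log_2n$ of these. Hence $\log r_n(K)=O(n^{3/2}\log n)$, and Theorem~\ref{projection} gives $p_K\in\CAP(\widehat K)$.

Suppose that $p_K\in C^*_\delta(K)$. Then \eqref{approximation} holds with $a_j=\lambda(s_j)$ and $b_j\in\mathbb C\lambda(s_j)$, for some $s_1,\dots,s_q\in K$. For each $k$, realize the adjoint representations of the $m_k$ copies of ${\rm PU}(k)$ in one orthonormal basis of the traceless $k\times k$ matrices. They are inequivalent irreducible representations of $K$, so \eqref{separation} applies to them. Lift the coordinates of the $s_j$ in these copies to ${\rm U}(k)$. Since $\|{\rm Ad}\,v-{\rm Ad}\,v'\|\leq2\|v-v'\|$, we obtain $m_k$ points of ${\rm U}(k)^q$ with mutual distances at least $\kappa/2$. The volume bound gives
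\[
2^{k^3}\leq(1+4/\kappa)^{2qk^2}\qquad(k\geq2),
\]
which is false for large $k$. Thus $p_K\in\CAP(\widehat K)\setminus C^*_\delta(K)$.
\end{example}

\begin{remark}
For every $G$ we have $C^*_\delta(G)\subseteq\CAP(\widehat G)\subseteq\AP(\widehat G)$. By Theorems~\ref{main} and \ref{cap}, the second inclusion is an equality for a connected group exactly when the group is solvable. The preceding example shows that the first inclusion can be strict. We do not know whether it is strict for ${\rm SU}(2)$.
\end{remark}

\end{document}
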